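\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Avg}{\mathbb E}
\newcommand{\rnbhd}[1]{\mathcal N(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Col}{\operatorname{Col}}

\title{Finite groups with the same counting invariants of handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two finite groups receive equally many homomorphisms from the group of every handlebody-knot, and when they do so from the group of every compact orientable $3$-manifold. We also solve the corresponding problem for knots and connected Alexander quandles, disproving a conjecture of Clark-Elhamdadi-Saito-Yeatman.
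\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{handlebody-knot} we mean a handlebody $V\subset\sphere$ of any genus $g\geq0$, and its \emph{exterior} $E(V)$ is the closure of $\sphere-V$. For a finite group $G$ and a compact connected $3$-manifold $M$, put
\[
h_G(M):=|\Hom(\pi_1(M),G)|,\qquad h_G(V):=h_G(E(V)).
\]
The \emph{Kitano-Suzuki invariant} $ks_G(V)$ counts the same homomorphisms up to conjugation in $G$; see \cite{KitSuz:12}, \cite{IshKisMorSuz:12}. Two finite groups are \emph{isocategorical} if their categories of complex representations are equivalent as tensor categories, the symmetry being ignored \cite{EtiGel:01}. The \emph{hypercenter} $Z_\infty(G)$ is the last term of the upper central series, so $\overline G:=G/Z_\infty(G)$ has trivial center. We write $G\sim H$ if $|G|=|H|$ and $\overline G,\overline H$ are isocategorical.

A finite group is determined by the numbers of homomorphisms it receives from all finite groups \cite{Lov:67}. Turaev-Vainerman \cite{TurVai:12} ask whether the groups of closed oriented $3$-manifolds suffice. They do not: sufficient conditions for two groups to give equal counts are found in Davydov \cite{Dav:10} and in Shimizu \cite[Theorem 1.2]{Shi:10}, the latter being that the groups are isocategorical. For knots, Eisermann \cite{Eis:00} shows that $h_G$ is constant exactly when $G$ is nilpotent. This leaves the problem of saying exactly which finite groups define the same invariant. Our main result solves it for handlebody-knots.

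\begin{theorem}\label{teo:main}
Two finite groups $G,H$ satisfy $h_G(V)=h_H(V)$ for every handlebody-knot $V$ if and only if $G\sim H$.
\end{theorem}

\begin{corollary}\label{cor:ks}
We have $ks_G(V)=ks_H(V)$ for every handlebody-knot $V$ if and only if there is a bijection $[x]\mapsto[x']$ between the conjugacy classes of $G$ and those of $H$ such that the centralizers satisfy $C_G(x)\sim C_H(x')$.
\end{corollary}

The groups isocategorical to a given one are listed explicitly in \cite[Theorem 1.3]{EtiGel:01}, so these criteria are purely group-theoretic. They imply, for instance, that a non-abelian simple group is determined among all finite groups by either invariant (Corollary \ref{cor:rigid}).

The proof of Theorem \ref{teo:main} passes through a second classification. Its ``if'' part extends Shimizu's theorem to manifolds with boundary.

\begin{theorem}\label{teo:boundary}
Two finite groups $G,H$ satisfy $h_G(M)=h_H(M)$ for every compact connected orientable $3$-manifold $M$ if and only if they are isocategorical.
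\end{theorem}

For the number $\Col_Q(K)$ of colorings of a knot $K$ by a finite quandle $Q$, the same problem is raised by Clark-Elhamdadi-Saito-Yeatman \cite[Section 5]{ClaElhSaiYea:14}. They conjecture that a connected Alexander quandle $Q$ and its dual quandle $Q^*$ always give the same invariant, and prove it for simple quandles of prime power order. Regard $Q$ as a module over $\Lambda=\Z[t^{\pm1}]$, and let $Q^\dagger:=\Hom_\Z(Q,\mathbb Q/\Z)$ with $(t\varphi)(x)=\varphi(t^{-1}x)$.

\begin{theorem}\label{teo:alexander}
Two finite connected Alexander quandles $Q_1,Q_2$ satisfy $\Col_{Q_1}(K)=\Col_{Q_2}(K)$ for every knot $K$ if and only if $Q_1\oplus Q_1^\dagger\cong Q_2\oplus Q_2^\dagger$ as $\Lambda$-modules. The conjecture above fails for a quandle of order $125$.
\end{theorem}

After the preliminaries in Section \ref{sec:prelim}, Theorem \ref{teo:boundary} is proved in Section \ref{sec:boundary}. Section \ref{sec:hk} shows how to imitate a $2$-handle without leaving $\sphere$, which reduces Theorem \ref{teo:main} to Theorem \ref{teo:boundary}. Section \ref{sec:alexander} treats Alexander quandles and can be read independently.

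\section{Preliminaries}\label{sec:prelim}

We work in the PL category. The symbol $\rnbhd{\cdot}$ denotes a regular neighborhood, and $\Avg$ the average over a finite set.

\subsection{Exteriors}
By Fox \cite{Fox:48}, a compact connected $3$-submanifold $Y\subset\sphere$ with non-empty connected boundary is homeomorphic to the exterior of a handlebody-knot. We call such a $Y$ an \emph{exterior}, and the genus $g$ of $\partial Y$ its \emph{genus}. Put
\[
\widehat h_G(Y):=h_G(Y)/|G|^g.
\]

\begin{lemma}\label{lm:center}
For every exterior $Y$, we have $\widehat h_G(Y)=\widehat h_{\overline G}(Y)$.
\end{lemma}
\begin{proof}
Let $A$ be the center of $G$. By Alexander duality, $H_1(Y)=\Z^g$ and $H_2(Y)=0$. Hence $H^2(Y;A)$ vanishes, and so does its subgroup $H^2(\pi_1(Y);A)$. Every homomorphism $\pi_1(Y)\to G/A$ therefore lifts to $G$, and it does so in $|\Hom(\pi_1(Y),A)|=|A|^g$ ways. Thus $\widehat h_G(Y)=\widehat h_{G/A}(Y)$. Now repeat along the upper central series.
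\end{proof}

\subsection{Curve systems}
Let $\Irr G$ be the set of classes of irreducible complex representations of $G$. For $a\in\Irr G$, fix a unitary model $R_a$ on a space $V_a$, with dimension $d_a$ and character $\chi_a$.

A \emph{curve system} is a finite disjoint union $U$ of orientable handlebodies $U_i$, together with disjoint oriented simple closed curves $c_1,\dots,c_k\subset\partial U$. For $\rho\in\prod_i\Hom(\pi_1(U_i),G)$, the element $\rho(c_j)$ is defined up to conjugacy. Set
\[
W^G_U(a_1,\dots,a_k):=\Avg_\rho\prod_{j=1}^k\frac{\chi_{a_j}(\rho(c_j))}{d_{a_j}},\qquad a_j\in\Irr G.
\]
Suppose $U_i$ has genus $n_i$ and carries $k_i$ of the curves, and let $M_i$ be obtained from $U_i$ by attaching $2$-handles along them. Since $\sum_a d_a\chi_a$ equals $|G|$ at the identity and vanishes elsewhere, we have
\begin{equation}\label{eq:moment}
\sum_{a_1,\dots,a_k}d_{a_1}^2\cdots d_{a_k}^2\,W_U^G(a_1,\dots,a_k)=\prod_i|G|^{k_i-n_i}h_G(M_i).
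\end{equation}

\begin{lemma}\label{lm:relabel}
Given a curve system $U$ with $l$ curves and a map $\sigma:\{1,\dots,l\}\to\{1,\dots,k\}$, there is a curve system $U'$ with $k$ curves such that, for every $G$,
\[
W^G_{U'}(a_1,\dots,a_k)=W^G_U(a_{\sigma(1)},\dots,a_{\sigma(l)}).
\]
Given two curve systems $U_1,U_2$ with $k$ curves each, there is a third one $U'$ such that $W^G_{U'}=W^G_{U_1}W^G_{U_2}$ for every $G$.
\end{lemma}
\begin{proof}
A variable on which the function does not depend is introduced by adding a ball with one curve. It remains to identify the variables of two curves $c_i,c_j$. Attach an orientable $1$-handle at a point of $c_i$ and a point of $c_j$, and replace the two curves by their oriented band sum over the handle.

If the curves lie on the same component, the new curve represents $c_iuc_ju^{-1}$, where $u$ is a new free generator. Schur's lemma gives
\[
\Avg_{u\in G}\frac{\chi_a(xuyu^{-1})}{d_a}=\frac{\chi_a(x)}{d_a}\cdot\frac{\chi_a(y)}{d_a},
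\]
as required. If they lie on different components, the new curve represents $c_ic_j$ in a free product. The same identity applies after averaging over the conjugates of $\rho$ on the second factor.

For the last assertion, apply the first to the disjoint union of $U_1$ and $U_2$.
\end{proof}

\section{Manifolds with boundary}\label{sec:boundary}

The aim of this section is to recover the tensor category of $G$ from $h_G$. We first recover the functions $W_U^G$, by the method Lov\'asz \cite{Lov:06} uses for weighted graphs. We then recover the associator by classical invariant theory, as is done for semisimple Hopf algebras in \cite{DatKodSun:03}, \cite{Mei:17}.

\subsection{Matching the characters}

\begin{lemma}\label{lm:match}
Suppose $h_G(M)=h_H(M)$ for every compact connected orientable $M$. Then there is a bijection $\phi:\Irr G\to\Irr H$ such that
\[
W_U^G(a_1,\dots,a_k)=W_U^H(\phi a_1,\dots,\phi a_k)
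\]
for all curve systems $U$ and all $a_j$. It preserves dimensions and tensor product multiplicities.
\end{lemma}
\begin{proof}
The solid torus gives $|G|=|H|$. By symmetry, assume $n:=|\Irr G|\geq|\Irr H|$. Each curve system with $n$ curves defines a function on the finite set
\[
\Omega:=(\Irr G)^n\sqcup(\Irr H)^n.
\]
By Lemma \ref{lm:relabel}, these functions span a unital algebra $\mathcal A$. Call two points of $\Omega$ equivalent if no function in $\mathcal A$ separates them. By interpolation, $\mathcal A$ contains the indicator function of each equivalence class.

Give the point $(a_1,\dots,a_n)$ the positive weight $\prod_jd_{a_j}^2$. By \eqref{eq:moment}, each function in $\mathcal A$ has the same weighted sum over the two parts of $\Omega$. Hence every equivalence class meets both parts. Let $a_1,\dots,a_n$ list the elements of $\Irr G$, choose an equivalent point $(b_1,\dots,b_n)\in(\Irr H)^n$, and put $\phi a_i:=b_i$. The asserted identity then follows from Lemma \ref{lm:relabel}.

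A solid torus with two oppositely oriented longitudes has $W(a,b)=\delta_{ab}/d_a^2$. So $\phi$ preserves dimensions and is injective, hence bijective. With three longitudes, the last one reversed, $d_ad_bd_cW(a,b,c)$ is the multiplicity of $V_c$ in $V_a\otimes V_b$.
\end{proof}

\subsection{Networks}
Let $\mathcal H_{ab}^c:=\Hom_G(V_c,V_a\otimes V_b)$, with the inner product $\operatorname{tr}(\alpha^*\beta)/d_c$. Fix orthonormal bases of the $V_a$. As $\alpha$ runs over an orthonormal basis of $\mathcal H_{ab}^c$, Schur orthogonality reads
\begin{equation}\label{eq:schur}
\sum_\alpha\alpha_{xy,z}\,\overline{\alpha_{x'y',z'}}
=d_c\,\Avg_{g\in G}\,R_a(g)_{xx'}R_b(g)_{yy'}R_c(g^{-1})_{z'z}.
\end{equation}

Consider a tetrahedron with ordered vertices $0,1,2,3$ and a label $\lambda_{ij}\in\Irr G$ on each edge $ij$. In the face $ijk$, $i<j<k$, we call $ij,jk$ the \emph{short} edges and $ik$ the \emph{long} edge. To this face we assign the space $\mathcal H_{\lambda_{ij}\lambda_{jk}}^{\lambda_{ik}}$. For vectors $\alpha_{ijk}$ in these four spaces, set
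\[
F_\lambda:=\operatorname{tr}\Big[\big((1\otimes\alpha_{123})\alpha_{013}\big)^*(\alpha_{012}\otimes1)\alpha_{023}\Big].
\]
This form is linear in the faces $012,023$ and antilinear in the faces $123,013$; for $\overline{F_\lambda}$ the roles are exchanged. On orthonormal bases, the values of $F_\lambda/d_{\lambda_{03}}$ are the matrix entries of the associator of the representation category.

A \emph{network} $\mathcal T$ is a finite set of ordered tetrahedra, each marked with $F$ or $\overline F$, whose faces are glued in pairs by order-preserving maps, always a linear face to an antilinear one. Suppose the edges of the glued complex carry a labeling $\lambda$. Then $\langle\mathcal T,\lambda\rangle_G$ denotes the product of the forms of the tetrahedra, summed over an orthonormal basis for each pair of glued faces. These are the terms of the state sums of Turaev-Viro \cite{TurVir:92} and Barrett-Westbury \cite{BarWes:96}, up to factors $d_a$.

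Orient the tetrahedra marked $F$ by the order of their vertices, and the others oppositely. The condition on the faces then says that each gluing reverses orientation. Hence the exterior $U(\mathcal T)$ of the $1$-skeleton is a union of orientable handlebodies, with the dual graph as a spine. Together with the meridians $c_e$ of the edges $e$, it is a curve system. The next lemma is the usual duality of lattice gauge theory.

\begin{lemma}\label{lm:network}
The curves $c_e$ can be oriented, independently of $G$ and $\lambda$, so that
\[
\langle\mathcal T,\lambda\rangle_G=\prod_fd_{\lambda(f)}\prod_ed_{\lambda(e)}\cdot W^G_{U(\mathcal T)}(\lambda).
\]
Here $e$ and $f$ run over the edges and faces of the glued complex, and $\lambda(f)$ is the label of the long edge of $f$.
\end{lemma}
\begin{proof}
In coordinates, $F_\lambda$ is the sum, over one index $x_{ij}$ for each edge, of
\[
(\alpha_{012})_{x_{01}x_{12},x_{02}}\,(\alpha_{023})_{x_{02}x_{23},x_{03}}\,
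\overline{(\alpha_{123})_{x_{12}x_{23},x_{13}}}\;\overline{(\alpha_{013})_{x_{01}x_{13},x_{03}}}.
\]
Call a face an \emph{exit} for one of its edges if the face is linear and the edge is short, or the face is antilinear and the edge is long. Inspection shows that each of the six edges has exactly one exit, both for $F$ and for $\overline F$. Of two glued faces, exactly one is an exit for a given edge. So we may orient $c_e$ to leave each tetrahedron through the exit.

Apply \eqref{eq:schur} to each pair of glued faces $f$. This produces the factor $d_{\lambda(f)}$ and an average over an element $g_f\in G$. Each edge $e$ of $f$ receives a matrix $R_{\lambda(e)}(g_f^{\pm1})$, whose row index belongs to the tetrahedron that $c_e$ leaves. The exponent is $+1$ exactly when $c_e$ crosses $f$ from the linear to the antilinear side.

Summing over the indices along $e$ thus gives $\chi_{\lambda(e)}(\rho(c_e))$, where $\rho$ is the holonomy defined by the elements $g_f$ on the dual graph. For uniformly distributed $g_f$, the holonomy $\rho$ is uniformly distributed.
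\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{teo:boundary}]
Suppose first that $G,H$ are isocategorical. A tensor equivalence preserves the numbers $d_a$, as they are the Frobenius-Perron dimensions. In particular $|G|=|H|$.

It also preserves $\langle\mathcal T,\lambda\rangle$. Indeed, taking adjoints identifies the conjugate of $\mathcal H_{ab}^c$ with $\Hom_G(V_a\otimes V_b,V_c)$, which is dual to $\mathcal H_{ab}^c$ under composition. The sum over an orthonormal basis is a sum over dual bases. The forms $F_\lambda,\overline{F_\lambda}$ are $d_{\lambda_{03}}$ times scalars obtained by composing morphisms with the associator or its inverse. None of this involves the inner products.

Given $M$, triangulate it, cone off each boundary component, and order the vertices. An orientation of $M$ makes the result a network $\mathcal T$. Attaching $2$-handles to $U(\mathcal T)$ along the $c_e$ gives $M$ with some open balls removed. By Lemma \ref{lm:network} and \eqref{eq:moment}, $h_G(M)=h_H(M)$.

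Conversely, suppose $h_G=h_H$. Use Lemma \ref{lm:match} to identify $\Irr G$ with $\Irr H$, and choose isometries between the spaces $\mathcal H_{ab}^c$ of the two groups. The collections $F^G=(F^G_\lambda)_\lambda$ and $F^H=(F^H_\lambda)_\lambda$ are then two points of one finite-dimensional vector space. The compact group
\[
\Gamma:=\prod_{a,b,c}\mathrm U(\mathcal H_{ab}^c)
\]
acts on this space. Its orbits are separated by the invariant polynomials in the coordinates and their conjugates.

Such a polynomial is a sum of terms, each obtained by applying a $\Gamma$-invariant linear functional to a tensor product of forms $F_\lambda$ and $\overline{F_\lambda}$. By the first fundamental theorem of invariant theory \cite[Section 5.3]{GooWal:09}, these functionals are spanned by complete contractions. A complete contraction pairs each linear argument in $\mathcal H_{ab}^c$ with an antilinear argument having the same triple $(a,b,c)$. In other words, it is the evaluation of a labeled network.

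By Lemmas \ref{lm:match} and \ref{lm:network}, all labeled networks take the same value on $F^G$ and $F^H$. So the two points lie in one $\Gamma$-orbit. We obtain isomorphisms between the spaces $\mathcal H_{ab}^c$ of $G$ and of $H$ that intertwine the associators. These make $V_a\mapsto V_{\phi a}$ a tensor equivalence.
\end{proof}

\section{Handlebody-knots}\label{sec:hk}

Attaching a $2$-handle along a curve $c$ discards the homomorphisms that do not kill $c$, but in general it destroys embeddability in $\sphere$. We attach other pieces instead. They keep the manifold in $\sphere$, and they give the largest weight to the homomorphisms that kill $c$.

\subsection{Plugs}

\begin{definition}
A \emph{plug} is an exterior $X\subset\sphere$ with an oriented simple closed curve $c\subset\partial X$ satisfying the following. The curve $c$ bounds a proper disk $\Delta$ in the closure of $\sphere-X$, and some trivial knot $\mu\subset\sphere-X$ meets $\Delta$ transversally in one point. The \emph{weight} of the plug is the class function
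\[
f_X(x):=|\{\rho\in\Hom(\pi_1(X),G):\rho(c)=x\}|,\qquad x\in G.
\]
\end{definition}

The curve $c$ does not separate $\partial X$, for otherwise $\mu$ would meet a closed surface in one point. Hence, if $X$ has genus $g$, then $X\cup\rnbhd\Delta$ is an exterior of genus $g-1$, and
\begin{equation}\label{eq:atone}
f_X(1)=h_G(X\cup\rnbhd\Delta).
\end{equation}

\begin{lemma}\label{lm:attach}
Let $(X,c)$ be a plug of genus $g$, and let $Y$ be an exterior with an oriented simple closed curve $c'\subset\partial Y$. Then $X$ can be glued to $Y$ along annular neighborhoods of $c$ and $c'$ so that the result $Y'$ is an exterior. Its genus exceeds that of $Y$ by $g-1$, and each $\rho:\pi_1(Y)\to G$ has exactly $f_X(\rho(c'))$ extensions to $\pi_1(Y')$.
\end{lemma}
\begin{proof}
The exterior $J$ of $\mu$ is a solid torus containing $X$, and $\Delta\cap J$ is an annulus joining $c$ to a longitude of $J$. Adding a neighborhood of this annulus to $X$ does not change its homeomorphism type. So we may assume that $X\cap\partial J$ is an annulus with core $c$, and that $c$ is a longitude of $J$.

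Let $A'\subset\partial Y$ be an annulus with core $c'$, and $A'\times[0,1]$ a collar of it outside $Y$. Choose a homeomorphism $J\to A'\times[0,1]$ taking $X\cap\partial J$ to $A'$ and $c$ to $c'$. This embeds $Y'$ in $\sphere$. Since $c$ is non-separating, $\partial Y'$ is connected, and its genus is read off from the Euler characteristic. The last assertion is van Kampen's theorem.
\end{proof}

\subsection{Plugs from torus knots}

\begin{lemma}\label{lm:plugs}
For $p\geq2$ and $x\in G$, let
\[
f_p(x):=|\{(u,v)\in G^2:u^pv^{-(p+1)}=x\}|,\qquad \Phi_p(x):=\sum_{y\in G}f_p(y)f_p(x^{-1}y).
\]
There is a plug $X_p$ of genus four, independent of $G$, whose weight is $\Phi_p$.
\end{lemma}
\begin{proof}
Let $T\times[-1,1]$ be a neighborhood of a Heegaard torus of $\sphere$. On $T$, take a curve $\gamma$ of slope $(p,p+1)$ and a curve $\mu$ of slope $(1,1)$ meeting it once. The curve $\mu$ is a trivial knot. Let $D\subset T$ be a small open disk that meets $\gamma$ in an arc and misses $\mu$.

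The closure $X$ of $\sphere-(T-D)\times[-1,1]$ consists of two solid tori joined by a $1$-handle. Its group is free on their cores $u,v$. The disk $\Delta=(\gamma-D)\times[-1,1]$ meets $\mu$ once, and its boundary represents $u^pv^{-(p+1)}$. So $X$ is a plug with weight $f_p$. Replacing $u,v$ by their inverses shows that $f_p(x^{-1})=f_p(x)$.

Now place two copies of $X$, with their disks $\Delta_1,\Delta_2$, in disjoint balls. Join them by a $1$-handle that misses the disks and the knot $\mu_1$ of the first copy. Call the result $X_p$. Band $\Delta_1$ to $\Delta_2$ along an arc in $\partial X_p$ running once over the handle. The new disk meets $\mu_1$ once, and its boundary represents $(\partial\Delta_1)^{\pm1}(\partial\Delta_2)^{\pm1}$ in the free product of the two groups. Thus $X_p$ is a plug whose weight is the convolution $f_p*f_p$. This equals $\Phi_p$ by the symmetry of $f_p$.
\end{proof}

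For a set $\pi$ of primes, write $m_\pi$ for the $\pi$-part of an integer $m$, and $n_\pi(G)$ for the number of $\pi$-elements of $G$. As usual, $\ell'$ is the set of primes other than $\ell$. Fix a positive integer $L$. For each prime $\ell$ dividing $L$, choose $p(\ell)\geq2$ with
\[
p(\ell)\equiv0\pmod{L_\ell},\qquad p(\ell)\equiv-1\pmod{L_{\ell'}}.
\]
We use the following theorem of Hall \cite[Theorem 1.6]{Hal:36}: if $\theta$ is an automorphism of a finite group $N$ and $\theta^m=1$, then the number of $v\in N$ with $v\,\theta(v)\cdots\theta^{m-1}(v)=1$ is divisible by $\gcd(m,|N|)$.

\begin{lemma}\label{lm:peak}
Suppose $G$ has trivial center and $|G|$ divides $L$. Then the function $\Psi_G:=\prod_{\ell\mid L}|G|^{-3}\Phi_{p(\ell)}$ satisfies $0\leq\Psi_G(x)<\Psi_G(1)$ for all $x\neq1$.
\end{lemma}
\begin{proof}
By the Cauchy-Schwarz inequality, $\Phi_p(x)\leq\Phi_p(1)$, with equality exactly when $f_p$ is invariant under translation by $x$. Also $\Phi_p(1)>0$. So the elements $x$ with $\Psi_G(x)=\Psi_G(1)$ form a normal subgroup, on which every $f_{p(\ell)}$ is constant. It remains to show that a normal subgroup $N$ with this last property is trivial.

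Let $p=p(\ell)$. For $u,v\in G$, the power $u^p$ is an $\ell'$-element and $v^{p+1}$ is an $\ell$-element. They are equal only if both are trivial, that is, if $u$ is an $\ell$-element and $v$ an $\ell'$-element. Thus $f_p(1)=n_\ell(G)n_{\ell'}(G)$. The same count in $G/N$ gives
\[
\sum_{x\in N}f_p(x)=|N|^2\,n_\ell(G/N)\,n_{\ell'}(G/N).
\]
Since $f_p$ is constant on $N$, we obtain
\begin{equation}\label{eq:count}
n_\ell(G)\,n_{\ell'}(G)=|N|\,n_\ell(G/N)\,n_{\ell'}(G/N).
\end{equation}

Let $\pi$ be $\{\ell\}$ or $\ell'$. Each $\pi$-element of $G/N$ is a coset $Nx$ with $x$ a $\pi$-element. The $\pi$-elements of this coset are the $vx$ with $(vx)^{L_\pi}=1$. By Hall's theorem, applied to conjugation by $x$, their number is a positive multiple of $|N|_\pi$. Now \eqref{eq:count} forces this number to be exactly $|N|_\pi$, for both choices of $\pi$ and every such coset.

Suppose $N\neq1$, and let $\ell$ divide $|N|$. Then $N$ has exactly $|N|_\ell$ $\ell$-elements, so its Sylow $\ell$-subgroup is unique and hence normal in $G$. Replacing $N$ by this subgroup, we may assume that $N$ is an $\ell$-group. Then each $\ell'$-element $x\in G$ is the only $\ell'$-element of $Nx$. As $Nx$ contains all the $N$-conjugates of $x$, the element $x$ centralizes $N$.

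Therefore $G/C_G(N)$ is an $\ell$-group. Acting on the non-trivial $\ell$-group $N$, it fixes a non-trivial element. This element is central in $G$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{teo:main}]
If $G\sim H$, then $\widehat h_{\overline G}=\widehat h_{\overline H}$ on all exteriors by Theorem \ref{teo:boundary}. Lemma \ref{lm:center} and $|G|=|H|$ then give $h_G=h_H$.

Conversely, suppose $h_G(V)=h_H(V)$ for all $V$. The unknotted solid torus gives $|G|=|H|$. By Lemma \ref{lm:center},
\begin{equation}\label{eq:normalized}
\widehat h_{\overline G}(Y)=\widehat h_{\overline H}(Y)\quad\text{for every exterior }Y.
\end{equation}
Take $L=|G|$. By \eqref{eq:atone}, each factor of $\Psi_{\overline G}(1)$ is the value of $\widehat h_{\overline G}$ on an exterior of genus three. Hence $\Psi_{\overline G}(1)=\Psi_{\overline H}(1)$; call this positive number $s$.

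Let $M$ be a compact connected orientable $3$-manifold. After removing a ball, we can build $M$ from a handlebody $U$, of genus $n$ say, by attaching $2$-handles along curves $c_1,\dots,c_k$. Embed $U$ in $\sphere$. For each $j$ and each prime $\ell\mid L$, attach $m$ copies of $X_{p(\ell)}$ to $U$, all along disjoint parallel copies of $c_j$. By Lemma \ref{lm:attach}, the result is an exterior $Y_m$, and
\[
\widehat h_{\overline G}(Y_m)=\Avg_\rho\prod_{j=1}^k\Psi_{\overline G}(\rho(c_j))^m,
\qquad\rho\in\Hom(\pi_1(U),\overline G).
\]
By Lemma \ref{lm:peak}, after division by $s^{km}$ only the $\rho$ that kill every $c_j$ survive in the limit:
\[
\lim_{m\to\infty}\frac{\widehat h_{\overline G}(Y_m)}{s^{km}}=\frac{h_{\overline G}(M)}{|\overline G|^n}.
\]
The same holds for $\overline H$, with the same $Y_m$. So \eqref{eq:normalized} gives
\[
h_{\overline G}(M)/|\overline G|^n=h_{\overline H}(M)/|\overline H|^n.
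\]
Taking for $U$ a solid torus with one longitude, we get $|\overline G|=|\overline H|$. Therefore $h_{\overline G}(M)=h_{\overline H}(M)$ for all $M$, and $\overline G,\overline H$ are isocategorical by Theorem \ref{teo:boundary}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ks}]
Burnside's orbit-counting lemma gives
\[
ks_G=\sum_{[x]}\frac{h_{C_G(x)}}{|C_G(x)|},
\]
where $[x]$ runs over the conjugacy classes of $G$. The groups of exteriors form a monoid under free product, since a boundary connected sum of exteriors is an exterior. Each $h_C$ is a character of this monoid, and distinct characters are linearly independent. By Theorem \ref{teo:main}, $h_C=h_{C'}$ exactly when $C\sim C'$, and then $|C|=|C'|$. Hence $ks_G=ks_H$ if and only if each $\sim$-class occurs equally often among the centralizers of the two groups.
\end{proof}

\begin{corollary}\label{cor:rigid}
Suppose $G$ has trivial center and no non-trivial normal $2$-subgroup. If $h_G=h_H$ or $ks_G=ks_H$ on all handlebody-knots, then $H\cong G$.
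\end{corollary}
\begin{proof}
In both cases $G\sim H$; in the second, compare the largest centralizers in Corollary \ref{cor:ks}. Then $|\overline H|=|G|=|H|$, so $H$ itself is isocategorical to $G$. By \cite[Corollary 1.4]{EtiGel:01}, a group that is isocategorical to a non-isomorphic group has a normal abelian subgroup of order $4^m$ with $m\geq1$.
\end{proof}

\begin{remark}
The hypothesis on $2$-subgroups cannot be dropped for $h_G$. For $n\geq3$, the group $\mathbb F_2^{2n}\rtimes\mathrm{Sp}_{2n}(\mathbb F_2)$ has trivial center and is isocategorical to a non-isomorphic group \cite[Theorem 1.2]{EtiGel:01}. By Theorem \ref{teo:boundary}, no compact orientable $3$-manifold tells the two apart.
\end{remark}

\section{Alexander quandles}\label{sec:alexander}

A finite $\Lambda$-module $Q$ is a quandle under $x*y=tx+(1-t)y$. It is connected if and only if $1-t$ is invertible on $Q$. The dual quandle $Q^*$ is obtained by letting $t$ act as $t^{-1}$, and a bar denotes the substitution $t\mapsto t^{-1}$.

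For an $n\times n$ matrix $P$ of operators on $Q$, let $\nu_Q(P)$ be the order of its kernel on $Q^n$. Recall that
\[
\Col_Q(K)=|Q|\,\nu_Q(tS-S^T),
\]
where $S$ is a Seifert matrix of $K$, with the convention that the rows of $tS-S^T$ are the relations of the Alexander module. Recall also that every integer matrix $S$ with $\det(S-S^T)=1$ is a Seifert matrix of a knot; see \cite[Chapter 8]{BurZie:03}.

If $P$ has entries in $\Lambda$, then $P$ on $(Q^\dagger)^n$ is the Pontryagin adjoint of $\overline P^T$ on $Q^n$. The kernel and cokernel of an endomorphism of a finite abelian group have the same order, so
\begin{equation}\label{eq:adjoint}
\nu_{Q^\dagger}(P)=\nu_Q(\overline P^T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:alexander}]
Write $\widetilde Q:=Q\oplus Q^\dagger$. For $P=tS-S^T$ we have $\overline P^T=-t^{-1}P$. So \eqref{eq:adjoint} gives $\Col_Q(K)^2=\Col_{\widetilde Q}(K)$, which proves the ``if'' part. This step extends the argument of \cite{ClaElhSaiYea:14} for simple quandles.

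For the converse, given a square integer matrix $B$, let $K_B$ be a knot with Seifert matrix
\[
S=\begin{pmatrix}0&B\\B^T-I&0\end{pmatrix}.
\]
The non-zero blocks of $tS-S^T$ are $P:=I+(t-1)B$ and $-t\overline P^T$. On a connected module, put $z:=(1-t)^{-1}$, so that $P=(1-t)(zI-B)$. Then
\begin{equation}\label{eq:KB}
\Col_Q(K_B)=|Q|\,\nu_Q(P)\,\nu_Q(\overline P^T)=|Q|\,\nu_{\widetilde Q}(zI-B).
\end{equation}
Suppose $Q_1,Q_2$ give the same invariant. The trivial knot gives $|Q_1|=|Q_2|$. Hence $\nu_{\widetilde Q_1}$ and $\nu_{\widetilde Q_2}$ agree on all matrices $zI-B$.

Let $C$ be any square matrix over $\Z[z]$. Choose a monic polynomial $r(z)$ that annihilates both $\widetilde Q_i$ and has larger degree than every entry of $C$. On either module, the system $Cx=0$ is the same as $(C+rI)x=0$. Taking $x,zx,z^2x,\dots$ as new unknowns turns it into a system $(zI-B)x'=0$, with $B$ a block companion matrix. So $\nu_{\widetilde Q_1}(C)=\nu_{\widetilde Q_2}(C)$.

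Any presentation matrix can be made square by adding zero rows or columns. Therefore every finite $\Z[z]$-module $A$ has equally many homomorphisms to $\widetilde Q_1$ and to $\widetilde Q_2$. Sorting homomorphisms by their kernels and inducting on $|A|$, as in \cite{Lov:67}, we see that the same is true of injective homomorphisms. Taking $A=\widetilde Q_1$ gives $\widetilde Q_1\cong\widetilde Q_2$ over $\Z[z]$. This is an isomorphism over $\Lambda$, since $t=1-z^{-1}$.

\subsection*{The counterexample}
Let $\mathfrak m=(5,t-2)\subset\Lambda$ and $Q=\Lambda/\mathfrak m^2$. This is a connected Alexander quandle of order $125$. The maximal ideal of the ring $Q$ has order $25$ and square zero. It is generated by $5$ and $w:=z+1=(2-t)/(1-t)$. Take
\[
B=\begin{pmatrix}-1&-5&0\\0&-1&1\\0&0&-1\end{pmatrix}.
\]
We have $\det\overline P=(2-t^{-1})^3$, which is a unit in $Q$. So \eqref{eq:KB} gives
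\[
\Col_Q(K_B)=125\,\nu_Q(zI-B),\qquad\Col_{Q^*}(K_B)=125\,\nu_Q(zI-B^T).
\]
The first system is
\[
wx_1+5x_2=0,\qquad x_3=wx_2,\qquad wx_3=0.
\]
Its last equation follows from the second, so it has $125^2/25=5^4$ solutions. The second system is
\[
wx_1=0,\qquad wx_2+5x_1=0,\qquad x_2=wx_3.
\]
It says that $x_1$ lies in the maximal ideal, with $x_3$ arbitrary and $x_2=wx_3$, so it has $25\cdot125=5^5$ solutions. Thus $\Col_Q(K_B)=5^7$, whereas $\Col_{Q^*}(K_B)=5^8$.
\end{proof}

\begin{remark}
Knots alone do not suffice in Theorem \ref{teo:main}. Let $G_1,G_2$ be the groups $\mathbb F_7^2\rtimes\Z/3$ in which a generator acts by $\operatorname{diag}(2,2)$ and $\operatorname{diag}(2,4)$, respectively. In either group, the homomorphisms from a knot group that send a meridian into $\mathbb F_7^2$ number $49$. Those that send it into another coset are the colorings by that coset. Each such coset is a connected Alexander quandle $Q$ for which $t$ acts on $\widetilde Q$ as $\operatorname{diag}(2,2,4,4)$. So $h_{G_1}=h_{G_2}$ on all knots. On the other hand, the groups are non-isomorphic, of odd order, and have trivial center. By Corollary \ref{cor:rigid}, some handlebody-knot of higher genus separates them.

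Our proof uses handlebody-knots of unbounded genus. The classification for one fixed genus, and for knots with arbitrary finite groups or quandles, is not settled here.
\end{remark}

\end{document}
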